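\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A trace argument for irregular varieties with $K\equiv 0$]{A trace argument for irregular varieties with numerically trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

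\begin{abstract}
We give a short proof of Chen Jiang's theorem that $|mL+P|$ is birational whenever $L$ is a nef and big divisor on a smooth projective irregular $3$-fold $X$ with $K_X\equiv 0$, $m\geq 3$, and $P\in\Pic^0(X)$. The trace of a field extension replaces the case-by-case study of the Albanese fibers. The proof works in every dimension when these fibers have dimension at most two. It also extends Jiang's bound $m\geq 5$ for irregular $4$-folds from ample divisors to nef and big ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a nef and big divisor on a smooth projective variety $X$ with $K_X\equiv 0$. One would like to know from which $m$ on the system $|mL|$ is \emph{birational}, that is, maps $X$ birationally onto its image. For surfaces $m\geq 3$ suffices by Reider \cite{Reider}. For $3$-folds $m\geq 5$ suffices by work of Fukuda \cite{F}, Oguiso--Peternell \cite{OP}, and C.~Jiang \cite{J1}. Jiang discovered that a $3$-fold with $q(X)=h^1(\OO_X)>0$ obeys the same bound as a surface. The purpose of this paper is to give a simpler proof of that result.

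\begin{thm}[{\cite[Theorem 1.2]{J2}}]\label{main}
Suppose that $X$ is a smooth projective $3$-fold with $K_X\equiv 0$ and $q(X)>0$. If $L$ is a nef and big divisor on $X$, then $|mL+P|$ is birational for every $m\geq 3$ and every $P\in\Pic^0(X)$.
\end{thm}

The bound cannot be lowered.

\begin{example}[{\cite[Example 1.3]{J2}}]
Let $X$ be the product of an elliptic curve $C$ and a K3 surface, with a product polarization $L$ of degree $1$ on $C$. The map given by $|2L|$ factors through a double cover $C\to\bP^1$ on the first factor.
\end{example}

The proof in \cite{J2} begins with the method of J.~A.~Chen and Hacon \cite{CH1,CH2}, which passes from an Albanese fiber $F$ to $X$ at the cost of one copy of $L$. (Later criteria of this type, such as \cite[Proposition 4.3]{ZJ}, also assume that a smaller multiple is birational on $F$.) Put $H=L|_F$. The method leaves open the case where $m=3$ and $|2H|$ is not birational, and most of \cite{J2} is devoted to this case. Elliptic curves and K3, Enriques, abelian, and bielliptic surfaces are treated one at a time. For the surfaces, the exceptional pairs $(F,H)$ are classified, and multiplication maps into $H^0(F,\OO_F(3H))$ are computed on explicit models.

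We replace all of this with one criterion, in which no copy of $L$ is lost.

\begin{thm}\label{criterion}
Suppose that $X$ is a smooth projective variety with $K_X\equiv 0$, that $L$ is a nef and big divisor on $X$, and that $m>r\geq 2$ are integers. Assume that on every fiber $F$ of the Albanese map the divisor $H=L|_F$ satisfies:
\begin{enumerate}
\item $|H|\neq\emptyset$;
\item $|rH|$ is base point free;
\item $|mH|$ is birational.
\end{enumerate}
Then $|mL+P|$ is birational for every $P\in\Pic^0(X)$.
\end{thm}

When $\dim F\leq 2$, the hypotheses hold with $r=2$ by Riemann--Roch and Reider's theorem, and Theorem \ref{main} follows.

Here is the idea of the proof. Let $a\colon X\to A$ be the Albanese map, and let $\bK\subset\bC(X)$ be the function field of the image of $X$ under $|mL|$. By (2), the divisor $rL$ defines a generically finite morphism $X\to Z$ over $A$. In Section 3, the argument of Chen and Hacon shows that $\bK$ contains $\bC(Z)$. In Section 4, we deduce that the normalized trace from $\bC(X)$ to $\bK$ acts as a projector on the bundle $a_*\OO_X(mL)$. It fixes every global section. But each non-zero direct summand of this bundle has a non-zero global section, so the projector is the identity. By (3), this forces $\bK=\bC(X)$.

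Thus we never need to know the degree of $X\to Z$, or which pairs $(F,H)$ are exceptional. The main outside results used for Theorem \ref{main} are the smoothness of the Albanese fibration, Kawamata--Viehweg vanishing, Mukai's equivalence, and Reider's theorem. The proof in \cite{J2} rests on all four as well.

Splitting a direct image by the trace is classical; see \cite[Proposition 5.7]{KM}. The closest precedent we know for its role here is in Z.~Jiang and Sun \cite[proof of Theorem 5.3]{JS}, followed by Y.~Chen \cite{YC}. They use the eigensheaves of a fiberwise hyperelliptic double cover to show that a pluricanonical map does not factor through that cover. The idea of obtaining the missing section from an $IT^0$ quotient of $a_*\OO_X(3L)$ is already in \cite[Lemma 5.2]{J2}. What we add is that the trace to the unknown field $\bK$ produces such a quotient, even a direct summand, with no description of the cover.

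The criterion also gives more than was proved in \cite{J2}.

\begin{thm}\label{general}
Suppose that $X$ is a smooth projective variety with $K_X\equiv 0$, that $L$ is a nef and big divisor on $X$, and that $P\in\Pic^0(X)$. Then $|mL+P|$ is birational in each of the following cases:
\begin{enumerate}
\item $\dim X-q(X)\leq 2$ and $m\geq 3$;
\item $\dim X-q(X)=3$ and $m\geq 5$.
\end{enumerate}
In particular, $m\geq 5$ suffices on every irregular $4$-fold with $K_X\equiv 0$.
\end{thm}

For fibers of dimension two and three, the bounds of \cite[Theorem 1.4]{J2} are $m\geq 4$ and $m\geq 6$. The bound $m\geq 5$, which is sharp, is proved there for ample $L$ \cite[Theorems 1.5 and 6.1]{J2}. Part (2) requires further published results on $3$-folds. They are used only in Section 5.

\section{Preliminaries}

The ground field is $\bC$. By the Lefschetz principle, the theorems then hold over any algebraically closed field of characteristic zero. Points are closed points, and $\bC(z)$ is the skyscraper sheaf at $z$. For a divisor $D$ on $X$, we regard the sections of $\OO_X(D)$ as rational functions. For a vector bundle $\EE$, the points of $\bP(\EE)$ are the one-dimensional quotients of the fibers of $\EE$.

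\subsection{Varieties with $K\equiv 0$}
From now on $X$ denotes a smooth projective variety with $K_X\equiv 0$, and $a\colon X\to A$ its Albanese map. By \cite[Theorem 8.3]{K}, the morphism $a$ is smooth and surjective, with connected fibers. Each fiber $F$ thus has dimension $\dim X-q(X)$ and satisfies $K_F\equiv 0$. We identify $\Pic^0(A)$ with $\Pic^0(X)$ through $a^*$.

\subsection{$IT^0$ sheaves}
We call a coherent sheaf $\FF$ on $A$ an \emph{$IT^0$ sheaf} if none of its twists $\FF\otimes P$, $P\in\Pic^0(A)$, has higher cohomology. This property passes to direct summands. The next two lemmas are standard (see \cite{CH1}, \cite[Section 2]{PP}, and \cite[Section 2]{J2}), and we include their proofs.

\begin{lem}\label{FM}
Let $\FF$ be an $IT^0$ sheaf on $A$.
\begin{enumerate}
\item A non-zero map $\FF\to\bC(z)$ induces a non-zero map $H^0(A,\FF\otimes P)\to H^0(A,\bC(z)\otimes P)$ for general $P\in\Pic^0(A)$.
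\item If $H^0(A,\FF)=0$, then $\FF=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By base change, the Fourier--Mukai transform of $\FF$ is a vector bundle on $\Pic^0(A)$ with fibers $H^0(A,\FF\otimes P)$. The same applies to the $IT^0$ sheaf $\bC(z)$. The transform is an equivalence of derived categories \cite[Theorem 2.2]{Mukai}. So it sends the map in (1) to a non-zero map of vector bundles, which is non-zero on a general fiber. In (2) the transform of $\FF$ has rank zero, so $\FF=0$.
\end{proof}

\begin{lem}\label{push}
Let $D$ be a nef and big divisor on $X$. Then $D$ is nef and big on every fiber $F$ of $a$, and $a_*\OO_X(D)$ is an $IT^0$ vector bundle whose fiber at $a(F)$ is $H^0(F,\OO_F(D))$.
\end{lem}

\begin{proof}
The nef divisor $D|_F$ is big for general $F$, and hence for all $F$, since its top self-intersection is constant. Kawamata--Viehweg vanishing gives $H^i(F,\OO_F(D))=0$ for $i>0$. By base change, $a_*\OO_X(D)$ is a vector bundle with the stated fibers, and the higher direct images vanish. Therefore $H^i(A,a_*\OO_X(D)\otimes P)=H^i(X,\OO_X(D+P))$, which is zero for $i>0$ by Kawamata--Viehweg vanishing on $X$.
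\end{proof}

\subsection{Reider's theorem}
We need the following part of \cite[Theorem 1]{Reider}.

\begin{thm}\label{reider}
Let $D$ be a nef divisor on a smooth projective surface $S$.
\begin{enumerate}
\item If $D^2\geq 5$ and $|K_S+D|$ has a base point, then some effective divisor $E$ has $(D\cdot E,E^2)=(0,-1)$ or $(1,0)$.
\item If $D^2\geq 10$, then any two points that $|K_S+D|$ fails to separate lie on an effective divisor $E$ with $D\cdot E\leq 2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{surface}
Let $H$ be a nef and big divisor on a smooth projective variety $F$ with $K_F\equiv 0$ and $\dim F\leq 2$. Then $|H|\neq\emptyset$, $|2H|$ is base point free, and $|mH|$ is birational for $m\geq 3$.
\end{cor}

\begin{proof}
This is clear for a point or an elliptic curve, so let $F$ be a surface. As $F$ is not ruled, $\chi(\OO_F)\geq 0$ \cite[Theorem X.4]{B}. By vanishing and Riemann--Roch, $h^0(\OO_F(H))=\chi(\OO_F)+H^2/2>0$.

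For $D=2H-K_F$ we have $D^2\geq 8$, since the intersection form is even. Both $D\cdot E$ and $E^2$ are even for every $E$, so $|2H|$ is free by Theorem \ref{reider}(1).

For $D=mH-K_F$ with $m\geq 3$ we have $D^2\geq 18$, and an effective $E$ with $D\cdot E\leq 2$ has $H\cdot E=0$. Write $H$ as the sum of an ample $\bQ$-divisor and an effective $\bQ$-divisor $N$. Every such $E$ is supported in $\Supp N$. By Theorem \ref{reider}(2), $|mH|$ separates any two points outside $\Supp N$.
\end{proof}

\section{Linear systems and the Albanese map}

This section contains the argument of Chen and Hacon \cite[Corollary 2.4 and Theorem 2.8]{CH2}, also used in \cite[Section 3]{J2}. We state its outcome as an inclusion of fields.

Let $D$ be a nef and big divisor on $X$, and let $x$ be a point of a fiber $F$. Evaluation at $x$ defines a map $e_x\colon a_*\OO_X(D)\to\bC(a(x))$. By Lemma \ref{push}, it is non-zero if $x$ is not a base point of $D|_F$. So Lemma \ref{FM}(1) gives
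\begin{equation}\label{free}
x\notin\Bs\bigl|D|_F\bigr|\quad\Longrightarrow\quad x\notin\Bs|D+Q|\ \text{ for general }Q\in\Pic^0(X).
\end{equation}

Now let $L$ be nef and big, and suppose that $rL$ is base point free on every fiber of $a$. Put $\EE=a_*\OO_X(rL)$. By Lemma \ref{push}, the map $a^*\EE\to\OO_X(rL)$ is surjective. It defines a morphism over $A$,
\begin{equation}\label{psi}
\psi\colon X\to Z:=\psi(X)\subset\bP(\EE),\qquad \psi^*\OO_Z(1)\simeq\OO_X(rL),
\end{equation}
which sends $x$ to the quotient $e_x$ of $\EE$. In particular $\bC(A)\subset\bC(Z)\subset\bC(X)$.

\begin{prop}\label{contain}
In this situation, assume that $L$ is effective and that $m>r\geq 2$. Then the subfield $\bK\subset\bC(X)$ generated by $H^0(X,\OO_X(mL))$ contains $\bC(Z)$.
\end{prop}

\begin{proof}
The map $\phi$ given by $|mL|$ is a morphism on $U=X\setminus\Supp L$. Since $1\in H^0(X,\OO_X(mL))$, the function field of its image is $\bK$. Take $x,y\in U$ with $\psi(x)\neq\psi(y)$. We claim that $\phi(x)\neq\phi(y)$.

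By \eqref{free}, for each $j\geq 1$ and general $Q$, neither $x$ nor $y$ is a base point of $|jL+Q|$. Writing
$$rL+P=(L+Q)+\bigl((r-1)L+P-Q\bigr)$$
with $Q$ general, we see that $x\notin\Bs|rL+P|$ for \emph{every} $P\in\Pic^0(X)$. Hence the exact sequence
$$0\to\GG\to\EE\xrightarrow{\ e_x\ }\bC(a(x))\to 0$$
stays exact on global sections after any twist by $P$. Since $\EE$ is $IT^0$, so is $\GG$.

The quotients $e_x$ and $e_y$ of $\EE$ are different, so $e_y$ is non-zero on $\GG$. By Lemma \ref{FM}(1), for general $P$ some member of $|rL+P|$ contains $x$ but not $y$. Adding a member of $|(m-r)L-P|$ that avoids $y$, we obtain a member of $|mL|$ that contains $x$ but not $y$. This proves the claim.

By the claim, the projection $(\phi,\psi)(U)\to\phi(U)$ is injective. In characteristic zero it is therefore a birational map between the closures. This says that $\bK\cdot\bC(Z)=\bK$.
\end{proof}

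\section{The birationality criterion and irregular threefolds}

\subsection{Key lemma}
The divisor $mL$ need not be a pull-back from $Z$, but a multiple of it is. This is enough for the trace to preserve its sections.

\begin{lem}\label{trace}
Let $\psi\colon Y\to Z$ be a generically finite surjective morphism of projective varieties, with $Y$ smooth. Let $D$ be a divisor on $Y$ such that $rD=\psi^*\Delta$ for some $r\geq 1$ and some Cartier divisor $\Delta$ on $Z$. Then for every intermediate field $\bC(Z)\subset\bK\subset\bC(Y)$ and every non-empty open set $V\subset Z$, the trace $\Tr=\Tr_{\bC(Y)/\bK}$ maps $H^0(\psi^{-1}(V),\OO_Y(D))\subset\bC(Y)$ into itself.
\end{lem}

\begin{proof}
The statement is local on $Z$, so assume that $V$ is affine with coordinate ring $R$, and that $\Delta$ is given on $V$ by $t\in\bC(Z)$. Since $\psi$ is proper and $Y$ is normal, $H^0(\psi^{-1}(V),\OO_Y)$ is the integral closure of $R$ in $\bC(Y)$. So for $f\in\bC(Y)$,
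\begin{equation}\label{integral}
f\in H^0(\psi^{-1}(V),\OO_Y(D))\iff f^rt\text{ is integral over }R.
\end{equation}
Let $f$ satisfy these conditions. In an algebraic closure of $\bC(Y)$, choose $u$ with $u^r=t$, and write $\Tr(f)=\sum f_i$, where the $f_i$ are the images of $f$ under the $\bK$-embeddings of $\bC(Y)$. These embeddings fix $R$ and $t$, so each $f_i^rt=(f_iu)^r$ is integral over $R$. Then each $f_iu$ is integral over $R$, and so is $(\sum f_iu)^r=\Tr(f)^rt$. Now apply \eqref{integral} to $\Tr(f)$.
\end{proof}

\subsection{Proofs of Theorems \ref{criterion} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $P=mQ$ with $Q\in\Pic^0(X)$. Since $Q$ is trivial on the fibers of $a$, we may replace $L$ by $L+Q$ and assume that $P=0$. By hypothesis (1) and Lemmas \ref{push} and \ref{FM}(2), we may also assume that $L$ is effective.

By hypothesis (2) we have the morphism $\psi\colon X\to Z$ of \eqref{psi}. It is generically finite because $\psi^*\OO_Z(1)$ is big. The section
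$$1\in H^0(X,\OO_X(rL))=H^0(\bP(\EE),\OO(1))$$
cuts out a Cartier divisor $\Delta$ on $Z$ with $\psi^*\Delta=rL$. Let $\bK$ be the field generated by $H^0(X,\OO_X(mL))$. Proposition \ref{contain} gives
$$\bC(A)\subset\bC(Z)\subset\bK\subset\bC(X),$$
and we must show that $\bK=\bC(X)$.

Consider the $\bK$-linear projector of $\bC(X)$ onto $\bK$,
$$\tau=\frac{1}{[\bC(X):\bK]}\Tr_{\bC(X)/\bK}.$$
We have $r(mL)=\psi^*(m\Delta)$, and $a$ factors through $\psi$. So by Lemma \ref{trace}, $\tau$ preserves the sections of $\FF=a_*\OO_X(mL)$ over every open subset of $A$. As $\bC(A)\subset\bK$, it induces an $\OO_A$-linear projector $\tau_\FF$ on $\FF$. The kernel of $\tau_\FF$ is a direct summand of $\FF$, so it is $IT^0$ by Lemma \ref{push}. It has no non-zero global section, since the global sections of $\FF$ lie in $\bK$ and are fixed by $\tau$. By Lemma \ref{FM}(2) the kernel is zero. Thus $\tau_\FF$ is the identity, and \emph{every local section of $\FF$ lies in $\bK$}.

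Choose a basis $f_0,\dots,f_n$ of $\FF$ over a non-empty open set $W\subset A$. The rational map
$$\bigl(a,[f_0:\dots:f_n]\bigr)\colon X\dashrightarrow A\times\bP^n$$
separates the fibers of $a$. By Lemma \ref{push}, on each fiber over $W$ it is given by the complete system $|mH|$. By hypothesis (3) it is therefore birational onto its image. So $\bC(X)$ is generated by $\bC(A)$ and the ratios $f_i/f_0$, all of which lie in $\bK$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}(1)]
In both statements the fibers of $a$ have dimension at most two, and $L$ is nef and big on each of them by Lemma \ref{push}. By Corollary \ref{surface}, Theorem \ref{criterion} applies with $r=2$ and any $m\geq 3$.
\end{proof}

\section{Irregular fourfolds}

It remains to treat Albanese fibers of dimension three. We quote the following results.

\begin{thm}\label{quoted}
Let $H$ be a nef and big divisor on a smooth projective $3$-fold $F$ with $K_F\equiv 0$.
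\begin{enumerate}
\item \textup{(Miyaoka \cite{Mi})} $H\cdot c_2(F)\geq 0$.
\item \textup{(\cite[Theorem 3.2]{J1}, after \cite{F,OP})} $|mH|$ is birational for $m\geq 5$.
\item \textup{(Liu \cite{Liu})} If $K_F\sim 0$ and $q(F)=0$, then $|4H|$ is base point free.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{general}(2)]
We check the hypotheses of Theorem \ref{criterion} with $r=4$. Let $F$ be a fiber of $a$ and $H=L|_F$. Riemann--Roch and vanishing give $\chi(\OO_F)=0$ and
$$h^0(\OO_F(H))=\tfrac16H^3+\tfrac1{12}H\cdot c_2(F),$$
which is positive by Theorem \ref{quoted}(1). In view of Theorem \ref{quoted}(2), only the freeness of $|4H|$ is left.

If $q(F)=0$, then $\chi(\OO_F)=0$ gives $h^0(\OO_F(K_F))=1+h^2(\OO_F)>0$. So $K_F\sim 0$, and Theorem \ref{quoted}(3) applies.

If $q(F)>0$, then $2H$ is base point free on every Albanese fiber of $F$ by Corollary \ref{surface}. Let $x\in F$. By \eqref{free}, applied on $F$, for general $Q\in\Pic^0(F)$ the point $x$ is a base point of neither $|2H+Q|$ nor $|2H-Q|$. Hence $x\notin\Bs|4H|$.
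\end{proof}

\end{document}
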